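\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{hyp}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the refined Strichartz estimate]{A short proof of the
refined mass-critical Strichartz estimate for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jao proved a refined Strichartz estimate at $L^2$ regularity for Schr\"odinger
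operators with time-dependent potentials of at most quadratic growth and uniform
magnetic fields. To do so he extended Tao's bilinear restriction theorem to these
operators. We give short proofs of both results.

We dualize the bilinear estimate to a bound for the operator
$\int U(t)^*W(t)U(t)\,dt$. Separated time intervals make almost orthogonal
contributions to this operator, by the Cauchy--Schwarz inequality and Schur's test,
and a bisection of the time interval completes the proof. No pigeonholing, tube
counting or wave tables are needed. The resulting bilinear estimate holds on every
bounded time interval and requires only that the frequency supports be separated.
\end{abstract}

\maketitle

\section{Introduction}

Strichartz~\cite{Str} showed that solutions of $i\partial_tu=-\frac12\Delta u$ obey
\[
  \|u\|_{L^{\frac{2(d+2)}{d}}(\R\times\R^d)}\lesssim\|u(0)\|_{L^2(\R^d)}.
\]
A \emph{refined} Strichartz estimate says that the two sides can be comparable only if
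the solution correlates at some time with a single wavepacket, whose position,
frequency and width are not known in advance. Results of this kind were obtained
in~\cite{CK,MV,MVV} for $d\le2$. B\'egout and Vargas~\cite{BV} treated $d\ge3$ by means
of Tao's bilinear restriction theorem~\cite{Tao03}. Such estimates produce the profile
decompositions used in the large data theory of the mass-critical NLS.

The Fourier analysis behind these proofs is unavailable in the presence of a large
potential, such as an anisotropic harmonic trap. Jao, Killip and Visan~\cite{JKV}
proved the refined estimate for a class of such potentials when $d=1$, and
Jao~\cite{Jao} did so in all dimensions. Jao's proof has two parts: a reduction to a
bilinear estimate, and an extension of Tao's theorem which supplies that estimate. In
this article we reprove both parts. The main simplification is in the second, and to
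our knowledge it is new even when the potential vanishes.

\subsection{The setup}

Write $z=(x,\xi)\in\R^{2d}$. Let $a(t,z)$ be a real symbol, measurable in $t$, with
\begin{equation}\label{e:symbol}
  |\partial_z^\alpha a|\le c_\alpha\qquad\text{for } 2\le|\alpha|\le m,
\end{equation}
where $m=m(d)$ is sufficiently large. So that the evolution is defined, we take
$a(t,0)$ and $\partial_za(t,0)$ to be locally integrable; no constant depends on them.
Let $U(t,s)$ be the unitary propagator of
\begin{equation}\label{e:eq}
  i\partial_tu=a^w(t,x,D)u,
\end{equation}
where $a^w$ is the Weyl quantization, and put $U(t)=U(t,0)$. We say that $a$ is of
\emph{Schr\"odinger type} if
\[
  a=\tfrac12|\xi|^2+A(t,x)\cdot\xi+V(t,x),\qquad A\text{ affine in }x.
\]
This class contains the operators $-\frac12\Delta+V$ and $-\frac12(\nabla-iA)^2+V$
of~\cite{Jao}.

For $0<\lambda\le1$, let $U^s_\lambda(t)$ be the propagator from time $0$ for the
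rescaled symbol
\[
  a^s_\lambda(t,x,\xi)=\lambda^2a(s+\lambda^2t,\lambda x,\lambda^{-1}\xi).
\]
The first part of the argument applies to any symbol that satisfies the dispersive
estimate
\begin{equation}\label{e:disp}
  \|U(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}\qquad\text{for }|t-s|\le T_0
\end{equation}
and the following hypothesis of Jao, for some $T_0>0$.

\begin{hyp}\label{h}
There are $1<p<\frac{d+2}{d}$ and $\delta>0$ such that
\[
  \|U^s_\lambda f\cdot U^s_\lambda g\|_{L^p([-T_0,T_0]\times\R^d)}
  \lesssim N^{-\delta}\|f\|_{L^2}\|g\|_{L^2}
\]
for all $|s|\le1$ and $0<\lambda\le1$, whenever $\hat f$ and $\hat g$ are supported in
cubes of side $N\ge1$ whose distance lies between $N$ and $2\sqrt d\,N$.
\end{hyp}

Define $\pi(z_0)f(x)=e^{i(x-x_0)\cdot\xi_0}f(x-x_0)$ and
$S_\lambda f(x)=\lambda^{-d/2}f(x/\lambda)$. Let
$\psi(x)=2^{-d/2}\pi^{-3d/4}e^{-|x|^2/2}$ and $\psi_z=\pi(z)\psi$.

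\begin{theorem}\label{t:cond}
Assume \eqref{e:symbol}, \eqref{e:disp} and Hypothesis~\ref{h}. There is
$0<\theta<1$ such that every solution $u=U(t)u_0$ satisfies
\begin{equation}\label{e:refined}
  \|u\|_{L^{\frac{2(d+2)}{d}}([-1,1]\times\R^d)}\lesssim
  \Bigl(\sup_{0<\lambda\le1,\ |t|\le1,\ z\in\R^{2d}}
  |\langle u(t),S_\lambda\psi_z\rangle|\Bigr)^{\theta}\|u_0\|_{L^2}^{1-\theta}.
\end{equation}
\end{theorem}

The second part is the bilinear estimate.

\begin{theorem}\label{t:bil}
Let $a$ be of Schr\"odinger type and let $T<\infty$. If
$\dist(\supp\hat f,\supp\hat g)\ge N\ge1$, then $u=U(t)f$ and $v=U(t)g$ satisfy
\[
  \|uv\|_{L^q([-T,T]\times\R^d)}\lesssim_\eps
  N^{d-\frac{d+2}{q}+\eps}\|f\|_{L^2}\|g\|_{L^2},
  \qquad \frac{d+3}{d+1}\le q<\frac{d+2}{d},
\]
for every $\eps>0$. The constant depends on $a$ only through the $c_\alpha$.
\end{theorem}

This contains Jao's bilinear theorems for scalar and for magnetic potentials. There
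the supports are also required to have diameter $O(N)$, and the time interval is short.

If $a$ is of Schr\"odinger type, so is each $a^s_\lambda$, with the same bounds. Hence
Theorem~\ref{t:bil} verifies Hypothesis~\ref{h}. The dispersive estimate for such
symbols is proved in Lemma~\ref{l:disp}. We obtain the main result of~\cite{Jao}.

\begin{corollary}\label{c:main}
The refined estimate \eqref{e:refined} holds for every symbol of Schr\"odinger type,
in every dimension.
\end{corollary}

\begin{remark}
In~\cite{Jao}, Theorem~\ref{t:cond} is stated under a curvature condition on
$|\det a_{\xi\xi}|$ and $\|a_{\xi\xi}\|$, from which \eqref{e:disp} is inferred by
quoting~\cite{KT}. We assume \eqref{e:disp} itself and no curvature condition. The
change is needed because that condition, read literally, lets $a_{\xi\xi}$ change sign
in time, and then the theorem is false.

To see this, take $a=\frac12\sigma'(t)|\xi|^2$ with
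$\sigma(t)=\dist(t,\{0,1,\frac12,\frac14,\dots\})$, so that
$U(t)=e^{i\sigma(t)\Delta/2}$. For $u_0=S_\lambda\psi$ and small $\lambda$, the integral
of $|u|^{2(d+2)/d}$ over $[0,1]\times\R^d$ is
$\gtrsim\lambda^{-2}|\{t\in[0,1]:\sigma(t)\le\lambda^2\}|\gtrsim\log(1/\lambda)$.
Thus \eqref{e:refined} fails. On the other hand, $\sigma$ takes a value $h>0$ only
$O(1+\log_+(|J|/h))$ times on an interval $J$. By H\"older's inequality, the left side
in Hypothesis~\ref{h} is therefore controlled by the $L^{2p}_tL^p_x$ norm of a product
of free solutions on a bounded time interval. For $p$ near $1$ this is $O(N^{-\delta})$,
by interpolating the free case of Theorem~\ref{t:bil} with $L^\infty_tL^1_x$.
\end{remark}

\subsection{The main ideas}

Frequency supports are not conserved by \eqref{e:eq}, and keeping track of them is one
of the difficulties in~\cite{Jao}. We avoid it by restricting the frequency of the
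\emph{product} and leaving the solutions arbitrary. Let $P_N$ be a smooth
Littlewood--Paley projection to $N/2\le|\xi|\le2N$.

\begin{theorem}\label{t:density}
Let $a$ be of Schr\"odinger type and let $T<\infty$. For all solutions $u=U(t)f$,
$v=U(t)g$, all $N\ge1$ and all $\eps>0$,
\[
  \|P_N(u\bar v)\|_{L^q([-T,T]\times\R^d)}\lesssim_\eps
  N^{d-\frac{d+2}{q}+\eps}\|f\|_{L^2}\|g\|_{L^2},\qquad\frac{d+3}{d+1}\le q\le\infty.
\]
The constant depends on $a$ only through
$\|\partial_xA\|_{L^\infty}+\|\partial_x^2V\|_{L^\infty}$.
\end{theorem}

By duality, this is a bound for the operator $B_I=\int_IU(t)^*W(t)U(t)\,dt$, where $W$
has spatial frequency about $N$. The heart of the paper is
Proposition~\ref{p:L2}, which says that $B_I^*B_J$ is small when the intervals $I$
and $J$ are separated. The reason is as follows. The composition describes a packet $w$
that is scattered by $W$ during $I$ into a packet $z$, which is scattered during $J$
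into a packet $w'$. Hold $w$ fixed. Since $z$ must meet $w$, the place and time of the
second collision leave only a one-parameter family of packets $z$. The temporal
frequency of $W$ used in that collision then determines the parameter. Thus different
pairs $(z,w')$ see almost orthogonal parts of $W$. One application of Cauchy--Schwarz
turns this into the bound for $B_I^*B_J$. The passage from separated intervals to all
of $[0,1]$ uses only a two-term inequality for operator norms.

The bilinear theorems of Wolff~\cite{Wolff} and Tao~\cite{Tao03} were proved by
induction on scales with a combinatorial count of tubes. The extensions
in~\cite{Jao,SLee} and the recent work of Schippa and Tataru~\cite{ST} on rough
Hamiltonian flows follow that scheme. The proofs in~\cite{Bej,Candy,JLee} use instead
the wave tables of~\cite{Tao01}. Tacy~\cite{Tacy} has proposed a different approach to
constant-coefficient multilinear estimates, through traces of $TT^*$ matrices.

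Our argument owes several things to earlier work. The separation of $I$ from $J$ is a
form of Wolff's two-ends idea. The transversality in Lemma~\ref{l:geom} is the one found
by Tao~\cite[Section~8]{Tao03}, and the Cauchy--Schwarz step was suggested by the
weights in his wave tables. Interpolating each time scale separately goes back to
Tomas~\cite{Tomas}, the use of both $B_I^*B_J$ and $B_IB_J^*$ to Cotlar and Stein, and
the operator $B_I$ is familiar from~\cite{FLLS}. Smoothing the coefficients is a
standard device; see~\cite{Smith}.

For Theorem~\ref{t:cond} we first select a length scale exactly as in~\cite{JKV}. We
then replace the four-particle kernel estimate of~\cite{Jao} by two short steps. A
single frequency cube is handled by a simple form of Egorov's theorem. The cubes are
summed using the Whitney decomposition of~\cite{TVV} and a pointwise inequality in the
style of~\cite{BG}. No result of~\cite{Jao} and no restriction theorem beyond
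Strichartz's is assumed.

\section{Preliminaries}

\subsection{Notation}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\partial_x$. For a time interval
$I$ we abbreviate $L^q(I\times\R^d)$ to $L^q(I)$. Operator norms without a subscript
are taken on $L^2$. All times lie in a fixed bounded interval.

We use two standard theorems. The Calder\'on--Vaillancourt theorem~\cite[Chapter~2]{Fol}
states that $b^w$ is bounded on $L^2$ if the derivatives of $b$, up to an order
depending on $d$, are bounded. The Strichartz estimates~\cite{KeelTao} state that
\eqref{e:disp} implies
\[
  \|U(t)f\|_{L^{q_1}_tL^{q_2}_x}\lesssim\|f\|_{L^2}
  \qquad\text{if }\frac2{q_1}+\frac d{q_2}=\frac d2,\quad 2<q_1\le\infty.
\]
By H\"older's inequality they also bound $L^q_{t,x}$ for $2\le q\le\frac{2(d+2)}d$.

\subsection{Classical flow estimates}

Let $\Phi_{t,s}$ be the flow of $\dot x=a_\xi$, $\dot\xi=-a_x$ from time $s$ to time
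$t$, and write $z^t=(x^t,\xi^t)=\Phi_{t,0}z$. The flow preserves Lebesgue measure. By
Gronwall's inequality it is bi-Lipschitz, and $\Phi_{t,s}-\mathrm{id}$ has Lipschitz
constant $O(|t-s|)$.

Fix a small constant $\kappa=\kappa(d)>0$. We call a symbol of Schr\"odinger type
\emph{flat} if $|\partial_xA|+|\partial_x^2V|\le\kappa$. For any symbol of Schr\"odinger
type, $a^s_\lambda$ is flat once $\lambda$ is small, and rescaling preserves flatness.
If $a$ is flat, the difference $(y^t,\eta^t)$ of two bicharacteristics satisfies
$|\dot y-\eta|\le\kappa|y|$ and $|\dot\eta|\le\kappa(|y|+|\eta|)$. Integrating, we get
\begin{equation}\label{e:flow}
  y^t=y^s+(t-s)\eta^s+O\bigl(\kappa|t-s|(|y^s|+|\eta^s|)\bigr),\qquad|t-s|\le1.
\end{equation}
Here and below, the implicit constant in front of $\kappa$ depends only on $d$.

\subsection{Wavepackets}

Since $\|\psi\|_{L^2}=(2\pi)^{-d/2}$, the map $\mathcal T$ that sends $f$ to
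$f_z=\langle f,\psi_z\rangle$ is an isometry from $L^2(\R^d)$ into $L^2(\R^{2d})$, and
$f=\int f_z\psi_z\,dz$. Everything in this subsection remains true if $\psi$ is replaced
by another Schwartz function of the same norm. The next lemma is due to Koch and
Tataru~\cite[Section~4]{KT}; we recall the proof.

\begin{lemma}\label{l:wp}
Let $M\ge0$, and suppose that \eqref{e:symbol} holds with $m$ large in terms of $d$
and $M$. Then, uniformly in $z$,
\[
  U(t,s)\psi_z=\pi(\Phi_{t,s}z)b,\qquad\text{where }
  |\partial^\alpha b(x)|\lesssim\langle x\rangle^{-M}\text{ for }|\alpha|\le M.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. By Hamilton's equations, $b(t)=\pi(z^t)^{-1}U(t)\psi_z$ is, up to a
scalar phase, the solution with data $\psi$ for the symbol
\[
  \tilde a(t,w)=a(t,z^t+w)-a(t,z^t)-\partial_za(t,z^t)\cdot w.
\]
Let $Z$ be a product of $n$ of the operators $x_j,D_j$. Commuting with one such
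operator differentiates the Weyl symbol. So $[Z,\tilde a^w]$ is a combination of terms
$(\partial^\gamma\tilde a)^wZ'$, where $|\gamma|\ge1$ and $Z'$ has $n-|\gamma|$ factors.
If $|\gamma|\ge2$, then $(\partial^\gamma\tilde a)^w$ is bounded. If $|\gamma|=1$,
Taylor's formula gives $\partial^\gamma\tilde a=\sum_je_j(t,w)w_j$, with $e_j$ and its
derivatives bounded. Then $(\partial^\gamma\tilde a)^w$ is a sum of bounded operators
composed with $1$, $x_j$ or $D_j$. Gronwall's inequality now bounds the sum of
$\|Zb(t)\|_{L^2}$ over all products of at most $n$ factors, and Sobolev embedding
finishes the proof.
\end{proof}

Write $\phi_z(t)=U(t)\psi_z$, and $\phi_j$ for $\phi_{z_j}$. A product of wavepackets
is a plane wave times a Schwartz function whose seminorms decay rapidly in the distances
between the centers. Lemma~\ref{l:wp} therefore gives
\begin{gather}
  |\langle U(t,s)\psi_z,\psi_w\rangle|\lesssim\langle w-\Phi_{t,s}z\rangle^{-M},
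  \label{e:gabor}\\
  \|P(\phi_1\bar\phi_2)(t)\|_{L^q_x}\lesssim
  \bigl(1+|x_1^t-x_2^t|+\dist(\xi_1^t-\xi_2^t,\Omega)\bigr)^{-M},\label{e:two}\\
  \Bigl|\int\phi_1\bar\phi_2\bar\phi_3\phi_4\,dx\Bigr|\lesssim
  \Bigl(1+\max_{i,j}|x_i^t-x_j^t|+|\xi_1^t-\xi_2^t-\xi_3^t+\xi_4^t|\Bigr)^{-M}.
  \label{e:four}
\end{gather}
In \eqref{e:two}, $1\le q\le\infty$ and $P$ is any Fourier multiplier whose symbol is
supported in $\Omega$ and is bounded together with its derivatives. A value of $M$
depending only on $d$ suffices everywhere except in Section~\ref{ss:L2}, where the
symbol will be smooth.

The next estimate goes back to Fujiwara~\cite{Fuj} and Yajima~\cite{Yaj}.

\begin{lemma}\label{l:disp}
Every symbol of Schr\"odinger type satisfies \eqref{e:disp}.
\end{lemma}

\begin{proof}
Taking adjoints and rescaling with $\lambda^2=|t-s|$, we need only bound the kernel of
$U(1)$ for a flat symbol. Since $U(1)f=\int f_z\phi_z(1)\,dz$, the kernel at $(y,y')$ is
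at most a constant times
\[
  \iint\langle y-x^1\rangle^{-M}\langle y'-x\rangle^{-M}\,d\xi\,dx .
\]
For fixed $x$, \eqref{e:flow} shows that $\xi\mapsto x^1$ shrinks distances by at most
a factor of $2$. So the integral is $O(1)$.
\end{proof}

\section{Choosing a length scale}\label{s:scale}

In this section and the next we work under the assumptions of Theorem~\ref{t:cond}.
Put $q=\frac{2(d+2)}d$, normalize $\|u_0\|_{L^2}=1$, and let $\beta$ be the supremum in
\eqref{e:refined}. We may decrease $T_0$, and we do so until
$\Phi_{t,s}-\mathrm{id}$ has Lipschitz constant at most $\frac12$ for $|t-s|\le T_0$.
It suffices to estimate $u$ on an interval $I\subset[-1,1]$ of length at most $T_0$.

The following lemma and its proof are from~\cite{JKV}, where they are based on Hedberg's
argument~\cite{Hed}.

\begin{lemma}\label{l:scale}
We have $\|u\|_{L^q(I)}^q\lesssim\mathcal M^{\frac{q-2}{q-1}}$, where
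\[
  \mathcal M=\sup_{J\subset I}\ |J|^{-1/q}\int_J\|u(t)\|_{L^q}^{q-1}\,dt
\]
and the supremum is over intervals.
\end{lemma}

\begin{proof}
Let $G(t)=1_I(t)\|u(t)\|_{L^q}^{q-1}$, and let $G^*$ be its Hardy--Littlewood maximal
function. By \eqref{e:disp} and unitarity,
$\|U(t,s)\|_{L^{q'}\to L^q}\lesssim|t-s|^{-2/q}$. Hence
\[
  \|u\|_{L^q(I)}^{2q}\le\Bigl\|\int_IU(t)^*(|u|^{q-2}u)(t)\,dt\Bigr\|_{L^2}^2
  \lesssim\iint\frac{G(t)G(s)}{|t-s|^{2/q}}\,ds\,dt.
\]
Split the integral in $s$ at $|t-s|=\ell$ and sum dyadically. The result is
$O(\ell^{1-2/q}G^*(t)+\ell^{-1/q}\mathcal M)$, which is
$O(G^*(t)^{\frac1{q-1}}\mathcal M^{\frac{q-2}{q-1}})$ for the best $\ell$. By the maximal
theorem, $\int G\,(G^*)^{\frac1{q-1}}\lesssim\int G^{q'}=\|u\|_{L^q(I)}^q$, which is
finite. Divide by this quantity.
\end{proof}

Write an interval $J\subset I$ as $[s,s+\lambda^2T_0]$ with $0<\lambda\le1$, and set
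\[
  \tilde u(t)=S_\lambda^{-1}u(s+\lambda^2t)=U^s_\lambda(t)\tilde u(0),\qquad0\le t\le T_0.
\]
The estimate \eqref{e:disp} is scale invariant, so $U^s_\lambda$ obeys the Strichartz
estimates uniformly in $s$ and $\lambda$. We shall prove the following.

\begin{proposition}\label{p:unit}
There is $\theta>0$ such that $\|\tilde u\|_{L^{2p}([0,T_0])}\lesssim\beta^\theta$,
uniformly in $J$.
\end{proposition}

This implies Theorem~\ref{t:cond}. Indeed, the contribution of $J$ to $\mathcal M$ is a
constant multiple of $\|\tilde u\|_{L^{q-1}_tL^q_x}^{q-1}$. For small $\vartheta>0$ define
a Strichartz pair $(q_1,q_2)$ by $\frac1q=\frac\vartheta{2p}+\frac{1-\vartheta}{q_2}$.
As $\vartheta\to0$ we have $q_1\to q$, so we can fix $\vartheta$ with
$\frac\vartheta{2p}+\frac{1-\vartheta}{q_1}\le\frac1{q-1}$. H\"older's inequality gives
\[
  \|\tilde u\|_{L^{q-1}_tL^q_x}\lesssim\|\tilde u\|_{L^{2p}_{t,x}}^\vartheta
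  \|\tilde u\|_{L^{q_1}_tL^{q_2}_x}^{1-\vartheta}\lesssim\beta^{\theta\vartheta},
\]
and Lemma~\ref{l:scale} yields \eqref{e:refined}.

\section{Proof of Theorem~\ref{t:cond}}

It remains to prove Proposition~\ref{p:unit}. All spacetime norms in this section are
over $[0,T_0]\times\R^d$. Put $N=\beta^{-1/(d+1)}$. We may assume that $N$ is large, since
otherwise the Strichartz estimate suffices. Choose a smooth $\chi\ge0$, supported in
$[-1,1]^d$, with $\sum_{j\in\Z^d}\chi(\xi-j)=1$. Let
\[
  f_j=\chi(D/N-j)\tilde u(0),\qquad u_j=U^s_\lambda(t)f_j,
\]
so that $\tilde u=\sum_ju_j$ and $\sum_j\|f_j\|_{L^2}^2\le1$.

\subsection{A single frequency cube}

\begin{lemma}\label{l:cube}
There is $\gamma>0$ such that $\|u_j\|_{L^{2p}}\lesssim N^{-\gamma}$ for all $j$.
\end{lemma}

\begin{proof}
We work in the original variables. For a bounded function $h$ on $\R^{2d}$, define
\[
  \Op_\lambda(h)f=\int h(z)\langle f,\pi(z)S_\lambda\psi\rangle\,\pi(z)S_\lambda\psi\,dz.
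\]
This anti-Wick operator has norm at most $\|h\|_{L^\infty}$. Its Weyl symbol is
$h*G_\lambda$, where $G_\lambda=\pi^{-d}e^{-|x|^2/\lambda^2-\lambda^2|\xi|^2}$;
see~\cite[Chapter~2]{Fol}. In particular $\Op_1(h*G_\lambda)=\Op_\lambda(h*G_1)$. If $h$
has Lipschitz constant $L$, it follows that
\begin{equation}\label{e:change}
  \|\Op_1(h)-\Op_\lambda(h)\|\le\|h-h*G_\lambda\|_{L^\infty}+\|h-h*G_1\|_{L^\infty}
  \lesssim L/\lambda.
\end{equation}
Next let $h_t=h\circ\Phi_{s,t}$. Since $\Op_1(h)=\mathcal T^*h\mathcal T$, we have
$U(t,s)\Op_1(h)-\Op_1(h_t)U(t,s)=\mathcal T^*\mathcal K\mathcal T$, where $\mathcal K$
has kernel
\[
  \langle U(t,s)\psi_z,\psi_w\rangle\bigl(h(z)-h(\Phi_{s,t}w)\bigr)
  =O\bigl(L\langle w-\Phi_{t,s}z\rangle^{1-M}\bigr)
\]
by \eqref{e:gabor}. Schur's test gives
\begin{equation}\label{e:egorov}
  \|U(t,s)\Op_1(h)-\Op_1(h_t)U(t,s)\|\lesssim L.
\end{equation}

Take $h=\chi(\lambda\xi/N-j)$, so that $L\lesssim\lambda/N$. Then
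$\Op_1(h)=(h*G_1)(D)=h(D)+O(L)$. By \eqref{e:egorov}, and by \eqref{e:change} applied to
$h_t$, we obtain for $t\in J$
\[
  U(t,s)h(D)u(s)=\Op_\lambda(h_t)u(t)+O_{L^2}(N^{-1}).
\]
By our choice of $T_0$, the support of $h_t(y,\cdot)$ has diameter $O(N/\lambda)$ for each
$y$. Also $|\langle u(t),\pi(z)S_\lambda\psi\rangle|\le\beta$ for all $z$. Hence
\[
  |\Op_\lambda(h_t)u(t)|\lesssim\beta(N/\lambda)^d\|S_\lambda\psi\|_{L^1}
  \lesssim\lambda^{-d/2}N^{-1}.
\]

After rescaling, this says that $|u_j|\le CN^{-1}+|e|$, where
$\|e\|_{L^2_{t,x}}\lesssim N^{-1}$. On the set where $|u_j|\le2CN^{-1}$, interpolate that
bound with $\|u_j\|_{L^2_{t,x}}\lesssim1$. On the complement $|u_j|\le2|e|$, so the $L^2$
norm of $u_j$ there is $O(N^{-1})$; interpolate this with $\|u_j\|_{L^q}\lesssim1$. As
$2<2p<q$, both steps give a negative power of $N$.
\end{proof}

\subsection{Summing over cubes}

We first note that Hypothesis~\ref{h} implies
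\begin{equation}\label{e:whitney}
  \|U^s_\lambda f\cdot U^s_\lambda g\|_{L^p}\lesssim N^{-\delta}\|f\|_{L^2}\|g\|_{L^2}
  \qquad\text{if }\dist(\supp\hat f,\supp\hat g)\ge N.
\end{equation}
Indeed, the complement of the diagonal in $\R^d\times\R^d$ is partitioned by the products
$Q\times Q'$ of dyadic cubes of equal side $L$ that do not touch but whose parents do.
Only $L\gtrsim N$ contribute, and each $Q$ has $O(1)$ partners. Apply the hypothesis to
each pair, use Cauchy--Schwarz for fixed $L$, and sum in $L$.

It suffices to estimate $\sum u_j$ with $j$ in one of the $3^d$ residue classes modulo
$3$. The supports of the $\hat f_j$ are then at mutual distance at least $N$. List these
$f_j$ in order of decreasing norm, and let $n\ge1$ be an integer. Put each of the first
$n$ in a group by itself, and deal the rest cyclically into $n$ further groups. Each
function dealt has squared norm at most the average over the preceding block of $n$.
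So each of the further groups has total squared norm at most $1/n$.

Let $v_1,\dots,v_{2n}$ be the sums of the $u_j$ over the groups. At each point, all but
the largest of the $|v_i|$ are at most $\max_{i\ne i'}|v_iv_{i'}|^{1/2}$. Therefore
\[
  \Bigl|\sum_iv_i\Bigr|\le\Bigl(\sum_i|v_i|^{2p}\Bigr)^{\frac1{2p}}
  +2n\Bigl(\sum_{i\ne i'}|v_iv_{i'}|\Bigr)^{\frac12}.
\]
Apply Lemma~\ref{l:cube} to the first $n$ groups, the Strichartz estimate to the others,
and \eqref{e:whitney} to the products. This gives
\[
  \Bigl\|\sum_iv_i\Bigr\|_{L^{2p}}\lesssim
  \bigl(nN^{-2p\gamma}+n^{1-p}\bigr)^{\frac1{2p}}+n^2N^{-\delta/2}.
\]
When $n$ is comparable to a small positive power of $N$, the right side is bounded by a
negative power of $N$. This proves Proposition~\ref{p:unit} and Theorem~\ref{t:cond}.
\qed

\section{The restriction-type estimate}

From now on $a$ is of Schr\"odinger type. We prove Theorem~\ref{t:density} and then
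deduce Theorem~\ref{t:bil}.

\subsection{Preliminary reductions}

Since $u\bar v\in L^\infty_tL^1_x$, Bernstein's inequality proves
Theorem~\ref{t:density} when $q=\infty$ or $N$ is bounded. By interpolation we need only
treat $q=\frac{d+3}{d+1}$. The dual exponent and the claimed power of $N$ are
\[
  r=\frac{d+3}2\qquad\text{and}\qquad d-\frac{d+2}q=-\frac1r.
\]

We may assume that all spatial derivatives of $V$ of order at least two are bounded. To
see this, let $V_0$ be the convolution of $V$ in $x$ with an even bump of integral one.
Then $V-V_0$, and each derivative of $V_0$ of order at least two, is
$O(\|\partial_x^2V\|_{L^\infty})$. If $U_0$ is the propagator with $V_0$ in place of $V$,
then
\[
  u(t)=U_0(t,0)f-i\int_0^tU_0(t,s)(V-V_0)(s)u(s)\,ds,
\]
and similarly for $v$. This writes $u$ and $v$ as superpositions of solutions for $V_0$,
multiplied by cutoffs in time. Such cutoffs commute with $P_N$, so Minkowski's inequality
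transfers the estimate from $V_0$ to $V$.

Dividing $[-T,T]$ into $O(1)$ intervals and rescaling, we may further assume that $a$ is
flat and that the time interval is $[0,1]$. By a partition of unity, we may replace $P_N$
by $P=\mu(D/N)$, where $\mu$ is smooth, real, and supported in a ball $B(k,\kappa)$ with
$\frac12\le|k|\le2$.

For a function $W(t,x)$ and a closed interval $I\subset[0,1]$, define
\[
  B_I=\int_IU(t)^*\,(PW)(t)\,U(t)\,dt,
\]
where $PW$ acts by multiplication. Since
$\langle B_Ig,f\rangle=\int_I\langle W,P(u\bar v)\rangle\,dt$, our goal is
\begin{equation}\label{e:goal}
  \|B_{[0,1]}\|\lesssim_\eps N^{-\frac1r+\eps}\|W\|_{L^r([0,1])}.
\end{equation}
The adjoint $B_I^*$ has the same form as $B_I$, with $\overline W$ and $\mu(-\xi)$ in
place of $W$ and $\mu(\xi)$. Bernstein's inequality gives
\begin{equation}\label{e:trivial}
  \|B_I\|\le\int_I\|PW(t)\|_{L^\infty}\,dt\lesssim
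  |I|^{1-\frac1\sigma}N^{\frac d\sigma}\|W\|_{L^\sigma(I)},\qquad1\le\sigma\le\infty.
\end{equation}

\subsection{The $L^2$ bound}\label{ss:L2}

\begin{proposition}\label{p:L2}
Let $I,J\subset[0,1]$ satisfy $\dist(I,J)\ge\frac14$. For all $N\ge1$ and $\eps>0$,
\[
  \|B_I^*B_J\|\lesssim_\eps N^{-1+\eps}\|W\|_{L^2(I)}\|W\|_{L^2(J)}.
\]
\end{proposition}

Normalize both norms on the right to be $1$. Let $0<\eps<1$ and put $\rho=N^\eps$. It
suffices to prove the bound $\rho^CN^{-1}$ with $C=C(d)$. By \eqref{e:trivial} we may
assume that $\rho\le\kappa N$. A quantity is \emph{negligible} if it is $O(N^{-M})$ for
every $M$.

Say that $z_1$ \emph{collides} with $z_2$ at time $t$ if
\[
  |x_1^t-x_2^t|\le\rho\qquad\text{and}\qquad|\xi_1^t-\xi_2^t-Nk|\le2\kappa N,
\]
and write $z_1\sim_Iz_2$ if this happens for some $t\in I$. The matrix of $B_I$ is
\[
  K_I(z_1,z_2)=\langle B_I\psi_{z_2},\psi_{z_1}\rangle
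  =\int_I\langle PW,\phi_1\bar\phi_2\rangle\,dt .
\]

\begin{lemma}\label{l:bessel}
Fix $z_0$, and let $E=\{(z_1,z_2):z_1\sim_Iz_0\text{ and }z_1\sim_Jz_2\}$. Then
\[
  \int_E|K_J(z_1,z_2)|^2\,dz_1\,dz_2\lesssim\rho^CN^{-1}.
\]
The same holds with $I$ and $J$ exchanged.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:L2}, assuming Lemma~\ref{l:bessel}]
Let $\Delta(t)=|x_1^t-x_2^t|+\dist(\xi_1^t-\xi_2^t,B(Nk,\kappa N))$. The flow is
bi-Lipschitz, so $\langle z_1-z_2\rangle\lesssim N(1+\Delta(t))$. Moving $P$ onto
$\phi_1\bar\phi_2$ and using \eqref{e:two}, we find that
\[
  |K_I(z_1,z_2)|\lesssim_M N^{2d+1}\langle z_1-z_2\rangle^{-2d-1}
  \sup_{t\in I}(1+\Delta(t))^{-M}.
\]
If $z_1\not\sim_Iz_2$, then $\Delta\ge\rho$ on $I$. By Schur's test, the kernel $|K_I|$
thus defines an operator of norm $O(N^{2d+1})$, and its restriction to
$z_1\not\sim_Iz_2$ has negligible norm. The same is true for $J$.

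Let $\|f\|_{L^2}=\|g\|_{L^2}=1$. Expanding in wavepackets, we have up to a negligible error
\[
  |\langle B_If,B_Jg\rangle|\le\iiint_{z\sim_Iw,\ z\sim_Jw'}
  |f_w|\,|K_I(z,w)|\,|K_J(z,w')|\,|g_{w'}|\,dw\,dz\,dw'.
\]
Now apply Cauchy--Schwarz, pairing $f$ with $K_J$ and $g$ with $K_I$. The right side is
at most
\[
  \Bigl(\iiint|f_w|^2|K_J(z,w')|^2\Bigr)^{\frac12}
  \Bigl(\iiint|g_{w'}|^2|K_I(z,w)|^2\Bigr)^{\frac12},
\]
with both integrals over the same region as before. Apply Lemma~\ref{l:bessel} with
$z_0=w$ in the first factor, and with $z_0=w'$ and the intervals exchanged in the second.
The product is $O(\rho^CN^{-1})$.
\end{proof}

The proof of Lemma~\ref{l:bessel} needs one geometric fact, which is the only place where
the separation of $I$ and $J$ is used. It says that the rays through a point at a time
in $J$ that collide with $z_0$ during $I$ are distinguished by a single component of
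their frequency.

\begin{lemma}\label{l:geom}
Let $s\in J$ and $|\nu-k|\le2\kappa$. Suppose that $z\sim_Iz_0$, $\tilde z\sim_Iz_0$ and
$|x^s-\tilde x^s|\lesssim\rho$. Then $\eta=\xi^s-\tilde\xi^s$ satisfies
\[
  |\eta|\lesssim|\nu\cdot\eta|+\rho.
\]
\end{lemma}

\begin{proof}
Let $z$ and $\tilde z$ collide with $z_0$ at the times $t,\tilde t\in I$ respectively. We
compute $x^{\tilde t}-\tilde x^{\tilde t}$ in two ways. It equals
$x^{\tilde t}-x_0^{\tilde t}+O(\rho)$, to which we apply \eqref{e:flow} starting from time
$t$. We can also apply \eqref{e:flow} to $z$ and $\tilde z$ starting from time $s$. Thus
\[
  (\tilde t-t)N\bigl(k+O(\kappa)\bigr)
  =(\tilde t-s)\bigl(\eta+O(\kappa|\eta|)\bigr)+O(\rho).
\]
Put $\tau=N(\tilde t-t)/(\tilde t-s)$. As $|\tilde t-s|\ge\frac14$, we get
$|\tau|\lesssim|\eta|+\rho$, and then $\eta=\tau k+O(\kappa|\eta|+\rho)$. Consequently
$\nu\cdot\eta=\tau|k|^2+O(\kappa|\eta|+\rho)$. These two relations give
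$|\eta|\lesssim|\nu\cdot\eta|+\kappa|\eta|+\rho$, and the middle term is absorbed because
$\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bessel}]
The argument is symmetric in $I$ and $J$. The numbers $K_J(z_1,z_2)$ are the inner
products of $PW$ with the functions $\phi_1\bar\phi_2$ in $L^2(J\times\R^d)$. The Gram
kernel of these functions is
\[
  \Gamma(z_1,z_2;z_3,z_4)=\int_JF(t)\,dt,\qquad
  F(t)=\int\phi_1\bar\phi_2\bar\phi_3\phi_4\,dx .
\]
By $TT^*$ and Schur's test, it suffices to prove for each $(z_1,z_2)\in E$ that
\begin{equation}\label{e:schur}
  \int_E|\Gamma|\,dz_3\,dz_4\lesssim\rho^CN^{-1}.
\end{equation}
Since the flow is bi-Lipschitz, $|z_j^t-z_0^t|\lesssim N$ for $1\le j\le4$ and all $t$.
In particular $|E|\lesssim N^{4d}$, so negligible contributions to $\Gamma$ may be ignored.

\emph{Localization.} Fix a time $s\in J$ at which $z_1$ collides with $z_2$, and let
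\[
  J'=\{t\in J:|t-s|\le8\rho/N\}.
\]
By \eqref{e:flow}, $|x_1^t-x_2^t|\ge\frac14N|t-s|-\rho$. So \eqref{e:four} shows that $F$ is
negligible outside $J'$, and we may replace $\Gamma$ by $\int_{J'}F$. On $J'$, each
difference $z_i^t-z_j^t$ stays within $O(\rho)$ of its value at time $s$. By
\eqref{e:four} again, we may therefore restrict to those $(z_3,z_4)\in E$ with
\begin{equation}\label{e:res}
  |x_3^s-x_1^s|+|x_4^s-x_1^s|+|\xi_1^s-\xi_2^s-\xi_3^s+\xi_4^s|\lesssim\rho.
\end{equation}

\emph{Oscillation in time.} Up to a constant factor,
\[
  F(t)=\int_{\eta_1-\eta_2=\eta_3-\eta_4}\hat\phi_1(\eta_1)\overline{\hat\phi_2(\eta_2)}\,
  \overline{\hat\phi_3(\eta_3)}\hat\phi_4(\eta_4)\,d\eta_1\,d\eta_2\,d\eta_3 .
\]
Each packet solves
\[
  \partial_t\phi=\tfrac i2\Delta\phi-iV\phi-A\cdot\nabla\phi
  -\tfrac12(\operatorname{div}A)\phi.
\]
When we differentiate $F$, the four terms containing $V$ cancel. The terms containing $A$
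sum to $-(\operatorname{div}A)F=O(1)$ after an integration by parts in $x$. The Laplacians
contribute to $iF'$ the integral above with the extra factor
\[
  \tfrac12\bigl(|\eta_1|^2-|\eta_2|^2-|\eta_3|^2+|\eta_4|^2\bigr)
  =(\eta_1-\eta_2)\cdot(\eta_1-\eta_3).
\]
For $t\in J'$, this factor differs from the constant
\[
  \omega=(\xi_1^s-\xi_2^s)\cdot(\xi_1^s-\xi_3^s)
\]
by $O(\rho N\max_{j\le3}\langle\eta_j-\xi_j^t\rangle^2)$. Since
$|\hat\phi_j(t,\eta)|\lesssim\langle\eta-\xi_j^t\rangle^{-M}$, it follows that
$|iF'-\omega F|\lesssim\rho N$ on $J'$. Integrating over $J'$ and using $|F|\lesssim1$, we
get $|\omega\int_{J'}F|\lesssim\rho^2$. We also have $|\int_{J'}F|\lesssim\rho/N$. Hence
\begin{equation}\label{e:decay}
  \Bigl|\int_{J'}F\,dt\Bigr|\lesssim\frac{\rho^2}{N+|\omega|}.
\end{equation}

\emph{Summation.} For $n\in\Z$, let $E_n$ be the set of $(z_3,z_4)\in E$ that satisfy
\eqref{e:res} and $n\le\omega/N<n+1$. It is empty unless $|n|\lesssim N$. Apply
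Lemma~\ref{l:geom} with $\nu=(\xi_1^s-\xi_2^s)/N$ to the $z_3$-components of two points of
$E_n$. Here $|\nu\cdot\eta|\le1$, so $\xi_3^s$ is confined to a ball of radius $O(\rho)$. By
\eqref{e:res}, so are $\xi_4^s$, $x_3^s$ and $x_4^s$. The flow preserves measure, and
therefore $|E_n|\lesssim\rho^{4d}$. With \eqref{e:decay}, this bounds the left side of
\eqref{e:schur} by a constant times
\[
  \sum_{|n|\lesssim N}\frac{\rho^{4d+2}}{N\langle n\rangle}\lesssim\rho^{4d+3}N^{-1}.
  \qedhere
\]
\end{proof}

\subsection{Bisection in time}

We now prove \eqref{e:goal}. Let $N\ge2$ and $\|W\|_{L^r([0,1])}=1$, and put
$\Lambda=N^{-\frac2r+\eps}$. For two intervals write
\[
  c(I,J)=\|B_I^*B_J\|+\|B_IB_J^*\|.
\]
Since $r=\frac{d+3}2$, the estimate \eqref{e:trivial} with $\sigma=r$ gives
\begin{equation}\label{e:short}
  \|B_I\|^2\lesssim\Lambda\qquad\text{if }|I|\le N^{-2}.
\end{equation}

\emph{Separated intervals.} We claim that $c(I,J)\lesssim\Lambda$ whenever $I$ and $J$ lie
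in a subinterval of $[0,1]$ of length $\ell\ge N^{-2}$ and $\dist(I,J)\ge\ell/4$. As $B_I^*$
has the same form as $B_I$, it is enough to bound $B_I^*B_J$.

First let $\ell=1$. The operator $B_I^*B_J$ is sesquilinear in the restrictions of $W$ to
$I$ and to $J$. It has norm $O(N^{-1+\eps})$ on $L^2\times L^2$ by Proposition~\ref{p:L2},
and $O(1)$ on $L^\infty\times L^\infty$ by \eqref{e:trivial}. The bilinear Riesz--Thorin
theorem gives $O(N^{-\frac2r+\eps})$ on $L^r\times L^r$.

For general $\ell$, rescale with $\lambda=\ell^{1/2}$. Up to a common unitary conjugation,
$B_I$ and $B_J$ become $\ell$ times the corresponding operators for a flat symbol, at
frequency $\ell^{1/2}N\ge1$, with a weight whose $L^r$ norm is at most
$\ell^{-\frac{d+2}{2r}}$. Therefore
\[
  \|B_I^*B_J\|\lesssim\ell^{2-\frac{d+2}r}(\ell^{1/2}N)^{-\frac2r+\eps}
  \le\ell^{2-\frac{d+3}r}\Lambda=\Lambda.
\]

\emph{Adjacent intervals.} Let $I_-$ and $I_+$ be the halves of an interval $I$, and halve
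each of them again. Three of the four resulting pairs are separated as above, and the
fourth is a pair of adjacent intervals of half the size. Repeat with that pair until
\eqref{e:short} applies. We obtain
\[
  c(I_-,I_+)\lesssim\Lambda\log N.
\]

\emph{Conclusion.} Any two operators $X,Y$ on a Hilbert space satisfy
\begin{equation}\label{e:XY}
  \|X+Y\|^2\le\max(\|X\|^2,\|Y\|^2)+\|XY^*\|+2\|X^*Y\|.
\end{equation}
Indeed $\|X+Y\|^2\le\|X^*X+Y^*Y\|+2\|X^*Y\|$. Moreover $X^*X+Y^*Y=R^*R$ for the column
$R=\binom XY$, so it has the same norm as
\[
  RR^*=\begin{pmatrix}XX^*&0\\0&YY^*\end{pmatrix}
  +\begin{pmatrix}0&XY^*\\YX^*&0\end{pmatrix}.
\]
Applying \eqref{e:XY} to $B_I=B_{I_-}+B_{I_+}$, we get
\[
  \|B_I\|^2\le\max\bigl(\|B_{I_-}\|^2,\|B_{I_+}\|^2\bigr)+C\Lambda\log N.
\]
Start from $I=[0,1]$ and pass each time to the half that attains the maximum. After
$O(\log N)$ steps \eqref{e:short} applies, so $\|B_{[0,1]}\|^2\lesssim\Lambda\log^2N$. This
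proves \eqref{e:goal} and Theorem~\ref{t:density}.\qed

\subsection{Proof of Theorem~\ref{t:bil}}

Normalize $f$ and $g$ in $L^2$. We may assume that $N$ is large, since otherwise the
Strichartz estimate suffices. We may also assume that $d-\frac{d+2}q+\eps<0$. For a small
constant $c>0$, use a Littlewood--Paley decomposition to write
\[
  u\bar v=P_{\mathrm{low}}(u\bar v)+\sum_{j\ge1}P_{2^jcN}(u\bar v),
\]
where the symbol of $P_{\mathrm{low}}$ is supported in $B(0,2cN)$. By
Theorem~\ref{t:density}, the sum over $j$ is $O(N^{d-\frac{d+2}q+\eps})$ in $L^q$.

For the first term, expand $f$ and $g$ in wavepackets, using a window $\psi$ whose Fourier
transform is supported in the unit ball. Then $f_{z_1}g_{z_2}=0$ unless $|z_1-z_2|\ge N/2$.
The flow is bi-Lipschitz on $[-T,T]$. So if $c$ is small enough, every such pair satisfies
\[
  |x_1^t-x_2^t|+\dist\bigl(\xi_1^t-\xi_2^t,B(0,2cN)\bigr)
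  \ge|z_1^t-z_2^t|-2cN\gtrsim|z_1-z_2|.
\]
By \eqref{e:two} and Young's inequality,
\[
  \|P_{\mathrm{low}}(u\bar v)(t)\|_{L^q_x}\lesssim
  \iint_{|z_1-z_2|\ge N/2}\frac{|f_{z_1}||g_{z_2}|}{|z_1-z_2|^{2d+1}}\,dz_1\,dz_2
  \lesssim N^{-1}.
\]
This is acceptable because $d-\frac{d+2}q\ge-\frac2{d+3}$. Since $|uv|=|u\bar v|$,
Theorem~\ref{t:bil} follows, and with it Corollary~\ref{c:main}.\qed

\end{document}
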